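\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Dir}{\mathcal D}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal rates for canonical forms]{Optimal rates of convergence for canonical forms on towers of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F30, 14H30, 32A25, 58J50, 20F69}

\begin{document}

\begin{abstract}
Baik, Shokrieh and Wu proved that canonical forms converge along a tower of finite Galois covers of a compact Riemann surface, whatever the limiting cover. We find the speed of this convergence. If two Galois covers, finite or infinite, agree up to distance $R$, then their canonical forms differ by $O(1/R)$, together with all derivatives. The error improves to $O(R^{-d})$ if the deck group grows at least like $r^d$, to $O(e^{-c\sqrt R})$ if it grows exponentially, and to $O(e^{-cR})$ if it is nonamenable. All four rates are optimal. More generally, we bound the error by the return probability of a Cauchy random walk on the deck group, and we give a corresponding lower bound for every deck group of the form $H\times\ZZ$.
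\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

An orthonormal basis $\{\varphi_j\}$ of the square integrable holomorphic $1$-forms on a Riemann surface determines its \emph{canonical form} $\frac i2\sum_j\varphi_j\wedge\bar\varphi_j$, that is, its Bergman kernel on the diagonal. The canonical form of a Galois cover descends to the base. Kazhdan's theorem \cite{Kaz, Rho, McM} says that, along a tower of finite Galois covers of a compact hyperbolic surface $S$ exhausting the universal cover, these forms tend to a multiple of the hyperbolic area form. Baik, Shokrieh and Wu \cite[Theorem A]{BSW} allowed the tower to exhaust an arbitrary infinite Galois cover $S'$, and showed that the forms tend uniformly to the one induced by $S'$.

Their proof combines L\"uck's approximation theorem with a compactness argument, and gives no error term. We show that there is an error term which is uniform over all Galois covers of $S$, and that the finer behavior of the error is governed by a random walk on the deck group.

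\subsection{Our results}

Let $S=\Gamma\backslash\widetilde S$ be a compact Riemann surface of genus $g\ge1$ with a conformal metric. We also allow $S$ to be a noncompact surface of finite topological type with its Poincar\'e metric. Fix $o\in\widetilde S$. For a normal subgroup $N\trianglelefteq\Gamma$ of any index, let $\eta_N$ be the form on $S$ induced by the canonical form of $S_N=N\backslash\widetilde S$. Two different covers agree up to the distance
\[
R(N,N')=\min\{d(o,\gamma o)\colon \gamma\in (N\setminus N')\cup(N'\setminus N)\}.
\]
If $N_1\supseteq N_2\supseteq\cdots$ has intersection $N$, then $R(N,N_n)\to\infty$.

Let $L$ be the Laplacian of a Cayley graph of the deck group $G=\Gamma/N$, and put
\[
q_G(t)=(e^{-t\sqrt L}\delta_e,\delta_e).
\]
This is the return probability at time $t$ of the \emph{Cauchy random walk} on $G$. Call a positive nonincreasing function $f$ on $(0,\infty)$ \emph{regular} if $f(t)/f(2t)$ is nondecreasing. Examples are the positive multiples of $t^{-d}$ and of $\exp(-ct^\beta)$.

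\vspace{3mm}
\noindent{\bf Theorem~A. (An effective Kazhdan theorem)}
Let $N\neq N'$ be normal subgroups of $\Gamma$, with $G=\Gamma/N$ and $R=R(N,N')$. In each $C^k$ norm, on $S$ or on a fixed compact subset,
\[
\|\eta_N-\eta_{N'}\|\le C\,q_G(c\varepsilon R)^{1-\varepsilon}\quad(0<\varepsilon<1),
\qquad
\|\eta_N-\eta_{N'}\|\le C f(cR)
\]
for every regular $f\ge q_G$. The constants $c,C>0$ do not depend on $N$, $N'$, $\varepsilon$ or $f$. Moreover, the following bounds hold.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
& deck group $G$ & $\|\eta_N-\eta_{N'}\|$\\ \hline
(i) & arbitrary & $O(R^{-1})$\\
(ii) & growth at least $r^d$ & $O(R^{-d})$\\
(iii) & exponential growth & $O(e^{-c\sqrt R})$\\
(iv) & nonamenable & $O(e^{-cR})$
\end{tabular}
\end{center}

\vspace{1mm}
The dependence of the constants is spelled out in Theorem~\ref{thm:upper}.
\vspace{2mm}

Line (i) contains \cite[Theorem A]{BSW}. The covers need not be finite or nested, and the limiting cover plays no role in the constant: the map $N\mapsto\eta_N$ is Lipschitz for the metric $1/R$ on the space of normal subgroups.

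Our second result shows that $q_G$ is the right quantity.

\vspace{3mm}
\noindent{\bf Theorem~B. (Optimality)}
For every finitely generated group $H$ there are a compact Riemann surface $S$, a Galois cover $S_N$ with deck group $G=H\times\ZZ$, and a tower $\{S_{N_n}\}$ of Galois covers converging to $S_N$, such that
\[
\|\eta_{N_n}-\eta_N\|_{C^0}\ \ge\ c\,q_G\bigl(C\,R(N,N_n)\bigr).
\]
The covers $S_{N_n}$ can be taken finite if $H$ is residually finite. Each of the rates (i)--(iv) is attained, up to the constants, by a tower of finite covers.

\vspace{1mm}
This is Theorem~\ref{thm:lower} together with Proposition~\ref{prop:sharp}.
\vspace{2mm}

Thus the worst rate for the group $H\times\ZZ$ is exactly $q_{H\times\ZZ}$, up to constants and a linear change of time, whenever this function is comparable to a regular one. Among these groups, exponential convergence is guaranteed if and only if $H$ is nonamenable.

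In Kazhdan's original setting one can be explicit.

\vspace{3mm}
\noindent{\bf Theorem~C. (The universal cover)}
Let $S$ be a compact hyperbolic surface with area form $dA$. If the Galois cover $S_N$ has injectivity radius $\tau$, then $4\pi\,\eta_N/dA=1+O(e^{-\tau})$ uniformly on $S$.

\vspace{1mm}
Theorem~\ref{thm:universal} gives the constants.

\subsection{Related work and directions}

Qualitative convergence is known beyond the setting of \cite{BSW}. Chen and Fu \cite{CF} treat towers over noncompact Riemann surfaces, and Yoo and Yum \cite{YY} treat compact K\"ahler manifolds. Ohsawa \cite{Ohs} showed that convergence can fail for towers that are not Galois.

The earlier error terms that we know of concern the universal cover or depend on a spectral gap. Chen and Fu \cite[Theorem 1.1]{CF} proved Theorem~C with $e^{-\tau/3}$ in place of $e^{-\tau}$. Wang \cite[Theorem 3.2]{Wang} obtained $O(1/\tau)$ for a class of K\"ahler hyperbolic manifolds. Our proof of Theorem~C combines the Gauss--Bonnet argument of the former with a positivity observation of the latter. Chen \cite{Chen} compares the Bergman kernel of a surface with that of a ball of radius $R$, with error $O(\lambda_1^{-1/2}R^{-1}+\lambda_1^{-1}R^{-2})$, where $\lambda_1$ is the spectral gap of the surface. We know of no earlier rate for a general deck group.

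The closest model for Theorem~A is the work of Clair and Whyte \cite{CW}. They make L\"uck's argument \cite{Luck94} quantitative, and bound Betti numbers of finite covers in terms of the shortest new relation and of the spectral density near zero. We replace their Chebyshev polynomials by functions of the Laplacian with finite propagation, as in \cite{CGT}. The feature special to surfaces is that the nonzero spectrum on $(1,0)$-forms equals the nonzero spectrum on functions, and the latter is controlled by the deck group. The comparison of analytic and combinatorial spectral densities goes back to Efremov and to Gromov and Shubin (see \cite[Chapter 2]{Luck02}). Our regularity condition is modeled on Grigor'yan's \cite{Gri}.

Theorem~B needs a different idea. When both covers are infinite, the two forms have the same total mass, so the error has to be detected at a point. We build a surface with reflection symmetries which separate the positive part of the error from the negative part. The positive part is then computed by the even--odd decomposition familiar from symmetric electrical networks.

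Two questions remain open here. We do not know whether the loss $\varepsilon$ in Theorem~A can be removed for groups whose return probability is not comparable to a regular function. Nor do we know the best exponent in Theorem~C, which is tied to the growth of systoles (Remark~\ref{rmk:systole}).

\subsection{Structure of the paper}
Conventions and elementary facts are collected in \S\ref{sec:background}. The main estimate is proved in \S\ref{sec:locality}, and Theorems~A and~C are derived in \S\ref{sec:upper}. Theorem~B is the subject of \S\ref{sec:lower}.

\section{Notation and Background}\label{sec:background}

\subsection{Canonical forms}
On $(1,0)$-forms on a Riemann surface $X$ we use the inner product $(\alpha,\beta)=\frac i2\int_X\alpha\wedge\bar\beta$. Let $P_X$ be the orthogonal projection onto the holomorphic $L^2$ forms. By Weyl's lemma, the kernel of $P_X$ is the closure of $\partial C_c^\infty(X)$.

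In a chart $z=x+iy$ defined on $|z|<1$, write the canonical form as $\rho_X\,dx\wedge dy$. Fix a smooth, radial, radially nonincreasing function $b\ge0$ supported in $|z|<1/2$, with $\int b\,dx\,dy=1$. For $|w|<1/2$ put $\beta_w=b(z-w)\,dz$. The mean value property gives $(a\,dz,\beta_w)=a(w)$ for holomorphic $a$. Hence
\begin{equation}\label{eq:density}
\rho_X(w)=(P_X\beta_w,\beta_w).
\end{equation}
All $C^k$ norms of $(1,1)$-forms are norms of densities in a fixed finite set of charts.

If $S$ is compact, then
\begin{equation}\label{eq:GB}
\int_S\eta_N=g-1+\frac1{|G|},\qquad G=\Gamma/N .
\end{equation}
For finite $G$ this is the Riemann--Hurwitz formula. For infinite $G$, where the last term is read as $0$, it is \cite[Theorem B]{BSW}. We do not use \eqref{eq:GB} in the proof of Theorem~A.

\subsection{Laplacians and $G$-traces}
We refer to \cite[Chapter 1]{Luck02} for the trace $\Tr_G$ and the dimension $\dim_G$. For a nonnegative $G$-equivariant operator $T$ on $L^2$ functions or forms on $S_N$, the trace is $\sum_i(Tf_i,f_i)$, where $\{f_i\}$ is an orthonormal basis of the sections supported on a fundamental domain. On $\ell^2(G)$ it is $(T\delta_e,\delta_e)$. We use the following facts.
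\begin{itemize}
\item $\Tr_G(T^*T)=\Tr_G(TT^*)$. Consequently $\Tr_G(\Pi T\Pi)\le\Tr_G T$ if $T\ge0$ and $\Pi$ is an equivariant orthogonal projection.
\item If there is a bounded equivariant injection $V\to V'$, then $\dim_GV\le\dim_GV'$.
\item If $T\ge0$ and the support of $\alpha$ injects into $S$, then $(T\alpha,\alpha)\le\|\alpha\|^2\Tr_GT$.
\end{itemize}

Let $\Delta_0$ and $\Delta_1$ be the nonnegative Hodge Laplacians of $S_N$ on functions and on $(1,0)$-forms. The metric is complete, so they are essentially self-adjoint. Up to a common constant factor they are $\partial^*\partial$ and $\partial\partial^*$. Thus $\ker\Delta_1$ is the space of holomorphic $L^2$ forms. The polar decomposition of $\partial$ gives an equivariant unitary equivalence between $\Delta_0$ and $\Delta_1$ on the complements of their kernels. Hence
\begin{equation}\label{eq:susy}
\Tr_G\psi(\sqrt{\Delta_1})=\Tr_G\psi(\sqrt{\Delta_0})
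\end{equation}
for bounded Borel functions $\psi\ge0$ with $\psi(0)=0$. We also use finite propagation speed: on a complete manifold, $\cos(t\sqrt{\Delta_i})$ enlarges supports by at most $|t|$ \cite{Che, CGT}.

\subsection{The spectral density of the deck group}
Fix a finite generating set $A$ of $\Gamma$. Define $L$ on $\ell^2(G)$ by
\[
(Lf,f)=\sum_{x\in G}\sum_{a\in A}|f(x)-f(xa)|^2,
\]
and put $F_G(s)=\Tr_G\one_{[0,s]}(\sqrt L)$. Then $F_G(s)=1$ for $s\ge2\sqrt{|A|}$, and
\begin{equation}\label{eq:laplace}
q_G(t)=\int_0^\infty te^{-ts}F_G(s)\,ds,\qquad F_G(s)\le e^{ts}q_G(t).
\end{equation}
Let $V(r)$ be the number of elements of $G$ of word length at most $r$.

\begin{Lemma}\label{lem:group}
Let $s>0$.
\begin{itemize}
\item[(a)] If $(Lf,f)\le s^2\|f\|^2$ on a closed invariant subspace of $\ell^2(G)$, then this subspace has $G$-dimension at most $F_G(s)$.
\item[(b)] $F_G(s)\le4/V(1/(2s))$.
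\end{itemize}
\end{Lemma}

\begin{proof}
(a) The projection $\Pi=\one_{[0,s]}(\sqrt L)$ is injective on the subspace.

(b) This is the averaging argument of \cite{CSC}. Let $r=1/(2s)$, and let $Uf(x)$ be the mean of $f(xy)$ over $|y|\le r$. By the triangle inequality, $\|f-Uf\|\le r(Lf,f)^{1/2}$. So $\|Uf\|\ge\|f\|/2$ on the range of $\Pi$, and
\[
1/V(r)=\Tr_G(U^*U)\ge\Tr_G(\Pi U^*U\Pi)\ge F_G(s)/4. \qedhere
\]
\end{proof}

The quadratic forms attached to two finite generating sets are comparable. By (a) and \eqref{eq:laplace}, a change of generators therefore replaces $q_G(t)$ by a function between $q_G(Ct)$ and $q_G(t/C)$.

\section{Locality of canonical forms}\label{sec:locality}

In this section, constants never depend on the normal subgroups.

\subsection{The low spectrum of a cover}
For $W\subseteq S$, let $\one_W$ denote multiplication by the indicator function of the preimage of $W$ in $S_N$. Put $\Pi_s=\one_{[0,s]}(\sqrt{\Delta_0})$.

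\begin{Lemma}\label{lem:low}
There are a compact set $W\subseteq S$ and constants $s_0,C_0>0$ such that, for every $N$,
\begin{itemize}
\item[(a)] $\Pi_{s_0}\le C_0\,\Pi_{s_0}\one_W\Pi_{s_0}$;
\item[(b)] $\Tr_G(\one_W\Pi_s\one_W)\le C_0(1+s^2)F_G(C_0s)$ for all $s>0$;
\item[(c)] $F_G(C_0s_0)=1$.
\end{itemize}
\end{Lemma}

\begin{proof}
We first find $W$ such that
\begin{equation}\label{eq:core}
\|u\|^2\le C(\|\one_Wu\|^2+\|du\|^2),\qquad u\in H^1(S_N).
\end{equation}
If $S$ is compact, take $W=S$. Otherwise, outside a compact set, $S$ is a finite union of ends with metric $dr^2+w(r)^2d\theta^2$, $r\ge0$, where $|w'/w|\ge1/2$. The function $r$ lifts to $S_N$, and $\operatorname{div}\nabla r=w'/w$ has constant sign on each end. For $v$ compactly supported over the interior of an end, integration by parts gives
\[
\tfrac12\|v\|^2\le\Bigl|\int|v|^2\operatorname{div}\nabla r\Bigr|\le2\|v\|\,\|dv\|.
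\]
Apply this to $v=\chi(r)u$, where $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. We get \eqref{eq:core} with $W=S\setminus\{r>1\}$.

Choose connected, relatively compact, smoothly bounded domains $B\subset B'$ in $\widetilde S$, such that the image of $B$ contains $W$ and $aB\subset B'$ for all $a\in A$. Define a bounded equivariant map $J\colon L^2(S_N)\to\ell^2(G)$ by letting $Ju(\gamma N)$ be the mean over $\gamma B$ of the lift of $u$. The map $B'\to S$ has bounded multiplicity. Summing over $G$ the Poincar\'e inequalities of $\gamma B$ and $\gamma B'$, we obtain
\begin{equation}\label{eq:J}
\|\one_Wu\|^2\le C(\|Ju\|^2+\|du\|^2),\qquad (LJu,Ju)\le C\|du\|^2 .
\end{equation}

On the range of $\Pi_s$ we have $\|du\|\le s\|u\|$. If $s_0$ is small, \eqref{eq:core} gives (a). For $s\le s_0$, \eqref{eq:core} and \eqref{eq:J} also give $\|u\|\le C\|Ju\|$ and $(LJu,Ju)\le C^2s^2\|Ju\|^2$ on this range. Lemma~\ref{lem:group}(a) now shows that $\Tr_G\Pi_s\le F_G(Cs)$. This proves (b) for $s\le s_0$.

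Take $C_0\ge2\sqrt{|A|}/s_0$, so that (c) holds. For $s>s_0$ use $\Pi_s\le e\cdot\exp(-\Delta_0/s^2)$. On the diagonal, the heat kernel of $S_N$ is at most that of $S$. At time $s^{-2}$ the latter is at most $C(1+s^2)$ on $W$. Together with (c), this proves (b) for $s>s_0$.
\end{proof}

\subsection{The main estimate}

\begin{Proposition}\label{prop:main}
Let $K\subseteq S$ be compact. There are $c>0$ and constants $C_k$ with the following property. If $N\ne N'$ are normal in $\Gamma$, $G=\Gamma/N$ and $T=c\,R(N,N')$, then for all integers $k\ge0$ and $m\ge1$,
\begin{equation}\label{eq:main}
\|\eta_N-\eta_{N'}\|_{C^k(K)}\le C_k\,\Sigma_m,
\qquad
\Sigma_m=\sum_{j\ge0}4^{-mj}F_G\Bigl(\frac{2^jm}{T}\Bigr).
\end{equation}
\end{Proposition}

Decreasing $c$ increases $\Sigma_m$, so we are always free to do so.

\begin{proof}
Write $R=R(N,N')$. Take a relatively compact coordinate disc in $S$ and a lift $D\subset\widetilde S$. We regard $(1,0)$-forms supported in $D$ as forms on $S_N$ and on $S_{N'}$. It suffices to prove, for such forms, that
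\begin{equation}\label{eq:operator}
|(P_{S_N}\alpha,\beta)-(P_{S_{N'}}\alpha,\beta)|\le C\,\Sigma_m\,\|\alpha\|\,\|\beta\| .
\end{equation}
Indeed, $w\mapsto\beta_w$ is a smooth map into $L^2$, all of whose derivatives are supported in $D$. So \eqref{eq:main} follows by differentiating \eqref{eq:density} and covering $K$ by finitely many discs.

Let $\widetilde W\subset\widetilde S$ be a bounded Borel set mapping bijectively onto $W$. Choose $R_0$ such that $D\cup\widetilde W$ lies in the ball of radius $R_0/4$ about $o$. Put
\[
r=\frac{R}{4(m+1)},\qquad \phi(s)=\Bigl(\frac{\sin rs}{rs}\Bigr)^{m+1}.
\]
If $R\le R_0$ or $r<1$, then $F_G(m/T)=1$ provided $c$ is small, and \eqref{eq:operator} is trivial. So assume $R>R_0$ and $r\ge1$.

\medskip
\noindent\emph{Step 1: two quantities that are the same for both covers.}
We have $\phi(s)=\int\cos(ts)\,d\sigma(t)$ for a probability measure $\sigma$ on $[-R/4,R/4]$. Thus $\phi(\sqrt{\Delta_i})$ enlarges supports by at most $R/4$. By uniqueness for the wave equation, it commutes with the operation of summing a compactly supported section on $\widetilde S$ over $N$. Hence, for functions or forms $f,f'$ supported in $D$, or supported in $\widetilde W$,
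\[
\bigl(\phi^2(\sqrt{\Delta_i})f,f'\bigr)_{S_N}
=\sum_{\gamma\in N}\bigl(\phi(\sqrt{\Delta_i})f,\ \gamma^*\phi(\sqrt{\Delta_i})f'\bigr)_{\widetilde S}.
\]
Only elements with $d(o,\gamma o)\le R/2+R_0/2<R$ contribute. Such an element lies in $N$ if and only if it lies in $N'$. It follows that
\[
\bigl(\phi^2(\sqrt{\Delta_1})\alpha,\beta\bigr)
\qquad\text{and}\qquad
\kappa=\Tr_G\bigl(\one_W\,\phi^2(\sqrt{\Delta_0})\,\one_W\bigr)
\]
do not change when $N$ and $G$ are replaced by $N'$ and $\Gamma/N'$.

\medskip
\noindent\emph{Step 2: the first quantity approximates the projection.}
On $S_N$ write
\[
\phi^2(\sqrt{\Delta_1})=P_{S_N}+E_1+E_2,
\]
where the nonnegative operators $E_1$ and $E_2$ come from the spectrum of $\sqrt{\Delta_1}$ in $(0,s_0]$ and in $(s_0,\infty)$. We have $\|E_2\|\le\kappa':=\sup_{s>s_0}\phi^2(s)$. Abbreviating $\phi(\sqrt{\Delta_0})$ to $\phi$, we get from \eqref{eq:susy} and Lemma~\ref{lem:low}(a) that
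\[
\Tr_GE_1\le\Tr_G(\phi\,\Pi_{s_0}\phi)
\le C_0\Tr_G(\phi\,\Pi_{s_0}\one_W\Pi_{s_0}\phi)
=C_0\Tr_G(\one_W\phi^2\,\Pi_{s_0}\one_W)\le C_0\kappa .
\]
Since $D$ injects into $S$, the Cauchy--Schwarz inequality for $E_1+E_2$ gives
\[
\bigl|(\phi^2(\sqrt{\Delta_1})\alpha,\beta)-(P_{S_N}\alpha,\beta)\bigr|\le(C_0\kappa+\kappa')\|\alpha\|\,\|\beta\|.
\]
By Step 1, the same inequality holds for $N'$, with the same first term on the left and the same $\kappa$. So the left side of \eqref{eq:operator} is at most $2(C_0\kappa+\kappa')\|\alpha\|\|\beta\|$.

\medskip
\noindent\emph{Step 3: bounding $\kappa$ and $\kappa'$.}
We compute on $S_N$. We have $\phi^2\le1$ everywhere, and $\phi^2(s)\le4^{-(m+1)j}$ for $s\ge2^j/r$. By Lemma~\ref{lem:low}(b) and $r\ge1$,
\[
\kappa\le\sum_{j\ge0}4^{-(m+1)j}\Tr_G(\one_W\Pi_{2^{j+1}/r}\one_W)
\le5C_0\sum_{j\ge0}4^{-mj}F_G(2^{j+1}C_0/r).
\]
Let $j\ge0$ be least with $2^{j+1}/r>s_0$. Then $\kappa'\le4^{-mj}$, and $F_G(2^{j+1}C_0/r)=1$ by Lemma~\ref{lem:low}(c). So $\kappa'$ is at most one term of the last sum. Finally, $2C_0/r\le16C_0m/R\le m/T$ if $c\le1/(16C_0)$. This proves \eqref{eq:operator}.
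\end{proof}

\section{An effective Kazhdan theorem}\label{sec:upper}

\subsection{Arbitrary Galois covers}

\begin{Theorem}\label{thm:upper}
Fix $S$, its metric, $o$, $A$, a compact set $K\subseteq S$ and an integer $k\ge0$. There are $c,C>0$ such that the following holds for all normal subgroups $N\ne N'$ of $\Gamma$. Put $G=\Gamma/N$, $R=R(N,N')$ and $\mathcal E=\|\eta_N-\eta_{N'}\|_{C^k(K)}$. Then:
\begin{itemize}
\item[(a)] $\mathcal E\le C\,q_G(c\varepsilon R)^{1-\varepsilon}$ for every $0<\varepsilon<1$;
\item[(b)] $\mathcal E\le Cf(cR)$ for every regular $f\ge q_G$;
\item[(c)] $\mathcal E\le C/R$.
\end{itemize}
Furthermore, with constants $c',C'>0$ that also depend on the parameters in the hypothesis:
\begin{itemize}
\item[(d)] if $V(r)\ge vr^d$ for all $r>0$, where $v,d>0$, then $\mathcal E\le C'R^{-d}$;
\item[(e)] if $V(r)\ge v\exp(vr^\alpha)$ for all $r>0$, where $v,\alpha>0$, then $\mathcal E\le C'\exp(-c'R^{\alpha/(1+\alpha)})$;
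\item[(f)] if $F_G(s_1)=0$ for some $s_1>0$, then $\mathcal E\le C'e^{-c'R}$.
\end{itemize}
\end{Theorem}

By Kesten's theorem \cite{Kes}, the hypothesis of (f) holds exactly when $G$ is nonamenable.

\begin{proof}
In each case we choose $m$ in Proposition~\ref{prop:main}. Note that $\Sigma_m\le4/3$, so bounded values of $T$ can be ignored in (d)--(f). Note also that
\begin{equation}\label{eq:onescale}
\Sigma_m\le F_G(m/T)+2\cdot4^{-m}.
\end{equation}

(a) Let $q=q_G(\varepsilon T)$ and $m=\lfloor\log(1/q)\rfloor+1$. By \eqref{eq:laplace}, $F_G(m/T)\le e^{\varepsilon m}q\le e\,q^{1-\varepsilon}$. Also $4^{-m}\le q$. Apply \eqref{eq:onescale}.

(b) Define $a\ge0$ by $e^a=f(T/2)/f(T)$, and let $m=\lfloor a\rfloor+1$. Regularity gives $f(T/2^j)\le e^{ja}f(T)$. Using \eqref{eq:laplace} with $t=T/2^j$, we find
\[
\Sigma_m\le e^m\sum_{j\ge0}4^{-mj}f(T/2^j)\le e^mf(T)\sum_{j\ge0}(e/4)^{mj}\le4e\,f(T/2).
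\]

(c) Let $\ell$ be the least word length of an element lying in exactly one of $N$ and $N'$. Then $\ell\ge R/\max_{a\in A}d(o,ao)$. We claim that $\ell\le2\diam G+1$. Suppose not. The group $N$ is generated by its Schreier generators, which have length at most $2\diam G+1$, so $N\subseteq N'$. Every coset of $N$ in $N'$ has a representative of length at most $\diam G<\ell$, and this representative lies in $N$. So $N=N'$, a contradiction.

We have $V(r)\ge r$ for $r\le\max(1,\diam G)$, and therefore for $r\le\ell/3$. If $c$ is small, this range includes all $r\le T/2$. Lemma~\ref{lem:group}(b) then gives
\[
\Sigma_1\le\sum_{j\ge0}4^{-j}\cdot\frac{4\cdot2^{j+1}}{T}=\frac{16}{T}.
\]

(d) Take $m=\lceil d\rceil$. By Lemma~\ref{lem:group}(b), $\Sigma_m\le4v^{-1}\sum_j4^{-mj}(2^{j+1}m/T)^d\le C'T^{-d}$.

(e) Take $m=\lceil T^{\alpha/(1+\alpha)}\rceil$ in \eqref{eq:onescale}. For $T\ge1$ we have $F_G(m/T)\le4/V(T^{1/(1+\alpha)}/4)$.

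(f) Take $m=\lfloor s_1T\rfloor$ in \eqref{eq:onescale}.
\end{proof}

\subsection{The universal cover}

\begin{Theorem}\label{thm:universal}
Let $S$ be a compact surface of genus $g\ge2$ with its metric of curvature $-1$. Let $S_N$ be a Galois cover with injectivity radius $\tau<\infty$. If $0<r<\tau$ and $r$ is at most the injectivity radius of $S$, then everywhere on $S$,
\[
-\frac{(g-1)\coth^2(r/2)}{\sinh^2((\tau-r)/2)}\ \le\ 4\pi\,\frac{\eta_N}{dA}-1\ \le\ \frac1{\sinh^2(\tau/2)} .
\]
\end{Theorem}

\begin{proof}
In this proof, densities are taken with respect to $dA$, and $\rho=\eta_N/dA$. A hyperbolic disc of radius $t$ is a Euclidean disc of radius $\tanh(t/2)$ in the Poincar\'e model. So its canonical density at the center is $k(t)=\coth^2(t/2)/4\pi$. The canonical density at a point is the maximum of $|\varphi|^2$ there, over holomorphic forms $\varphi$ of norm one. Hence it increases on passing to a subdomain. This gives $\rho\le k(\tau)$, which is the upper bound.

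Fix $x\in S_N$, and let $B=B(x,\tau)$. Restriction of holomorphic $L^2$ forms from $S_N$ to $B$ is a contraction $Q$. Let $\{\varphi_j\}$ be an orthonormal basis of the holomorphic $L^2$ forms on $B$, and put $\psi_j=(1-QQ^*)^{1/2}\varphi_j$. Then $\rho_B-\rho=\sum_j|\psi_j|^2$ on $B$. Applying the extremal property of $B(x,r)$ to each $\psi_j$, we get
\[
\frac1{4\pi}-\rho(x)\le\rho_B(x)-\rho(x)\le k(r)\int_{B(x,r)}(\rho_B-\rho)\,dA .
\]
On $B(x,r)$ we have $\rho_B\le k(\tau-r)$. The disc $B(x,r)$ injects into $S$, and $k(\tau-r)-\rho\ge0$ on all of $S$. By \eqref{eq:GB}, the last integral is therefore at most
\[
\int_S\bigl(k(\tau-r)-\rho\bigr)\,dA\le(g-1)\bigl(4\pi k(\tau-r)-1\bigr)=\frac{g-1}{\sinh^2((\tau-r)/2)}. \qedhere
\]
\end{proof}

\begin{Remark}\label{rmk:systole}
By \eqref{eq:GB}, an error $O(e^{-a\tau})$ forces finite Galois covers of $S$ to have degree at least $ce^{a\tau}$. For $a=1$ this is the bound given by the area of an embedded disc. Any exponent $a>1$ would thus improve the area bound on the systoles of these covers. For suitable arithmetic $S$, the congruence covers of Buser and Sarnak \cite{BS} have degree $O(e^{3\tau/2})$, which rules out $a>3/2$.
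\end{Remark}

\section{Optimality of the rates}\label{sec:lower}

\subsection{A tower built by reflections}\label{sec:construction}
Let $H$ be generated by $h_1,\dots,h_p$, where $p\ge1$. Define $L_H$, $F_H$ and $q_H$ using these generators, and put $M=10^4p$.

Start with the flat cylinder $[0,3]\times(\RR/2\ZZ)$, with coordinate $z=x+iy$ and reflection $\iota(x,y)=(x,-y)$. Choose $2p$ disjoint closed round discs $D_i^\pm$ in the rectangle $(1,2)\times(\frac14,\frac34)$. Remove the interiors of these discs and of their images under $\iota$. Take one copy $Z_h$ of the resulting surface for each $h\in H$; we call these the \emph{sheets}.

For each $h$ and $i$, join $\partial D_i^+\subset Z_h$ to $\partial D_i^-\subset Z_{hh_i}$ by a flat tube of circumference $1$ and height $M$. Glue proportionally to arc length, respecting orientations, and in the same way for all $h$. Join the mirror circles by the mirror tube. We obtain a connected bordered Riemann surface $Y$. The group $H$ acts freely and cocompactly on $Y$, and commutes with the anticonformal involution $\iota$.

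Reflect $Y$ repeatedly across its boundary. This gives a Riemann surface $X$ made of copies of $Y$ lying over the intervals $3j\le x\le3j+3$, for $j\in\ZZ$. We regard the tubes as lying over the midpoints of these intervals. We call the set $\{x=3j\}$ a \emph{wall}. Reflection in any wall is an anticonformal involution of $X$, and each region $|x-3j|\le1$ is a disjoint union of flat cylinders.

The group $G=H\times\ZZ$ acts on $X$, with $\ZZ$ generated by $x\mapsto x+6$. Put
\[
S=G\backslash X,\qquad X_n=n\ZZ\backslash X .
\]
Then $S$ is a compact surface of genus $4p+1$ which depends only on $p$. Write $X=S_N$ and $X_n=S_{N_n}$. An element of $N_n\setminus N$ shifts $x$ by at least $6n$, and the $n$-th power of a lift of the generator of $\ZZ$ is such an element. Hence
\begin{equation}\label{eq:Rn}
cn\le R(N,N_n)\le Cn .
\end{equation}
We will compare the densities of $X_n$ and $X$ at the point $z=0$ of the sheet $Z_e$.

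\subsection{Reduction to a boundary value problem}
Let $\Dir(u)=\int|du|^2$ be the Dirichlet integral, and let $\Dir(u,v)$ be its polarization. It is conformally invariant, so we may compute it in the flat metrics. Sobolev spaces refer to a metric lifted from $S$.

Let $\Omega_n=\{0<x<3n\}\subset X$. Let $\mathcal T$ be the space of boundary values on the wall $x=0$ of functions in $H^1(Y)$. For $f\in\mathcal T$ put
\begin{align*}
\sN_n(f)&=\inf\{\Dir(u)\colon u\in H^1(\Omega_n),\ u|_{x=0}=f\},\\
\sD_n(f)&=\inf\{\Dir(u)\colon u\in H^1(\Omega_n),\ u|_{x=0}=f,\ u|_{x=3n}=0\}.
\end{align*}
These are $H$-invariant quadratic forms, and $\sN_n\le\sD_n$. We identify $\ell^2(H)$ with the elements of $\mathcal T$ that are constant on each boundary circle.

\begin{Proposition}\label{prop:reduction}
There are absolute constants $c_1,C_1>0$ such that, for all $n\ge1$,
\[
\rho_{X_n}(0)-\rho_X(0)\ \ge\ c_1\bigl(\sD_n(\delta_e)-\sD_{2n}(\delta_e)\bigr)-C_12^{-n}.
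\]
\end{Proposition}

\begin{proof}
Let $X'$ be $X$ or $X_n$. By \eqref{eq:density} and the description of $\ker P_{X'}$,
\[
\rho_{X'}(0)=\|\beta_0\|^2-\sup_{u\in C_c^\infty(X')}\bigl(2\operatorname{Re}(\beta_0,2\partial u)-\|2\partial u\|^2\bigr).
\]
Write $u=u_1+iu_2$ with $u_1,u_2$ real. Then $\operatorname{Re}(\beta_0,2\partial u)=\int b\,(\partial_xu_1+\partial_yu_2)$. By Stokes' theorem, $\|2\partial u\|^2=\Dir(u_1)+\Dir(u_2)$. Therefore
\begin{equation}\label{eq:split}
\rho_{X'}(0)=\int b^2-I^x_{X'}-I^y_{X'},
\qquad
I^\xi_{X'}=\sup_u\Bigl(2\int b\,\partial_\xi u-\Dir(u)\Bigr),
\end{equation}
where $u$ now runs over real functions in $H^1(X')$. Replacing $u$ by its odd part under an anticonformal involution does not increase $\Dir(u)$. So in $I^x$ we may restrict to functions that are odd under $x\mapsto-x$, and in $I^y$ to functions that are odd under $\iota$.

\medskip
\noindent{\bf Claim 1.} $I^x_X-I^x_{X_n}\ge c_1(\sD_n(\delta_e)-\sD_{2n}(\delta_e))$.

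\medskip
\noindent\emph{Proof of Claim 1.}
Let $g_n$ be the Green function of $\Omega_n$. For a positive measure $\mu$ of finite energy put
\[
J_n(\mu)=\sup_{u\in H_0^1(\Omega_n)}\Bigl(2\int u\,d\mu-\Dir(u)\Bigr)=\iint g_n\,d\mu\,d\mu .
\]
Take $d\mu=-\partial_xb\,dx\,dy$ on the part $x>0$ of $Z_e$. This measure is positive, because $b$ is radially nonincreasing. Odd functions on $X_n$ vanish on the walls $x=0$ and $x=3n$. Integrating by parts, we get $I^x_{X_n}=2J_n(\mu)$. Using odd functions on $X$ supported in $|x|\le6n$, we get $I^x_X\ge2J_{2n}(\mu)$.

The function $g_{2n}-g_n$ is nonnegative and harmonic in each variable on $\Omega_n$. Let $\mu'$ be arc length on the circle $x=1/2$ in $Z_e$. Apply Harnack's inequality in each variable, on a fixed compact subset of the flat cylinder $0<x<1$ in $Z_e$ which contains this circle and has positive $\mu$-measure. This gives
\[
J_{2n}(\mu)-J_n(\mu)\ge c\,\bigl(J_{2n}(\mu')-J_n(\mu')\bigr)
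\]
with an absolute constant $c>0$.

Let $\chi=\frac12-x$ on the part $x\le\frac12$ of $Z_e$, and $\chi=0$ elsewhere. For $u\in H^1_0(\Omega_n)$ we have $\int u\,d\mu'=-\Dir(\chi,u)$. Hence
\[
J_n(\mu')=\Dir(\chi)-\inf_u\Dir(\chi+u)=\Dir(\chi)-\tfrac14\sD_n(\delta_e).
\]
Claim 1 follows, with $c_1=c/2$.

\medskip
\noindent{\bf Claim 2.} $I^y_X\ge I^y_{X_n}-2^{1-n}\int b^2$.

\medskip
\noindent\emph{Proof of Claim 2.}
Functions that are odd under $\iota$ vanish on the lines $y=0$ and $y=1$ of every sheet. By the Poincar\'e inequality and cocompactness, $\Dir^{1/2}$ is equivalent to the $H^1$ norm on such functions. So $I^y_{X_n}$ is attained by an odd function $u$. It satisfies $\Dir(u,v)=\int b\,\partial_yv$ for all odd $v\in H^1(X_n)$, and $\Dir(u)\le\int b^2$.

Let $x$ range over $[-3n,3n]$ on $X_n$. For $1\le j\le n$, let $t_j$ be the energy of $u$ on $\{|x|\ge3j-1\}$, and let $e_j$ be its energy on the flat region $U_j=\{3j-1\le|x|\le3j+1\}$. The one-dimensional Poincar\'e inequality in $y$ gives
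\begin{equation}\label{eq:wirtinger}
\int_{U_j}u^2\,dx\,dy\le e_j/\pi^2 .
\end{equation}
For $j<n$, let $\chi_j$ equal $0$ for $|x|\le3j-1$, equal $1$ for $|x|\ge3j+1$, and be linear in $|x|$ in between. Then $\Dir(u,\chi_ju)=0$. Together with \eqref{eq:wirtinger}, this gives $t_j-e_j\le e_j/(2\pi)\le e_j$. So $t_{j+1}\le t_j-e_j\le t_j/2$, and $t_n\le2^{1-n}\int b^2$.

The function $v=\min(1,3n-|x|)\,u$ vanishes on the wall $|x|=3n$, so it can be regarded as a function on $X$ supported in $|x|\le3n$. It agrees with $u$ on the support of $b$. By \eqref{eq:wirtinger},
\[
\Dir(v)\le\Dir(u)-t_n+(1+1/\pi)^2t_n\le\Dir(u)+t_n .
\]
Using $v$ as a competitor in $I^y_X$ proves Claim 2.

\medskip
The proposition follows from \eqref{eq:split} and the two claims.
\end{proof}

\subsection{A doubling formula}
We now allow complex-valued functions.

\begin{Proposition}\label{prop:doubling}
If $n$ is a power of $2$ and $0\le s\le2\sqrt p$, then
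\[
\sD_n(\delta_e)-\sD_{2n}(\delta_e)\ \ge\ \frac1{32n}\,e^{-12ns/\sqrt M}F_H(s).
\]
\end{Proposition}

\begin{proof}
Split a function on $\Omega_{2n}$ into its even and odd parts under reflection in the middle wall. The two parts are orthogonal for $\Dir$. So the infimum of the energy with boundary values $f$ at $x=0$ and $f'$ at $x=6n$ is
\[
2\,\sN_n\Bigl(\frac{f+f'}2\Bigr)+2\,\sD_n\Bigl(\frac{f-f'}2\Bigr).
\]
Setting $f'=0$, or minimizing over $f'$, we obtain
\begin{equation}\label{eq:AH}
\sD_{2n}=\tfrac12(\sD_n+\sN_n),\qquad
\sN_{2n}(f)=2\inf_{f_1+f_2=f}\bigl(\sN_n(f_1)+\sD_n(f_2)\bigr).
\end{equation}
In other words, doubling the length replaces the two forms by their arithmetic and harmonic means.

On functions in $H^1(Y)$ that vanish at $x=3$, the norm $\Dir^{1/2}$ is equivalent to the $H^1$ norm. So $\sD_1$ makes $\mathcal T$ a Hilbert space. In this Hilbert space, $\sN_1$ is represented by an operator $0\le B\le1$. Parametrize $[0,1]$ by $\tanh^2\theta$, with $\theta\in[0,\infty]$. We claim that, for $n$ a power of $2$, the forms $\sD_n$ and $\sN_n$ are represented by the following continuous functions of $B$:
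\[
\tanh\theta\,\coth n\theta\qquad\text{and}\qquad\tanh\theta\,\tanh n\theta .
\]
The first is read as $1/n$ at $\theta=0$, and it is at least $1/n$ everywhere. The claim is clear for $n=1$. The inductive step follows from \eqref{eq:AH} and the spectral theorem, because $\coth t$ and $\tanh t$ have arithmetic mean $\coth2t$ and harmonic mean $\tanh2t$. Hence $\sD_n-\sD_{2n}=\frac12(\sD_n-\sN_n)$ is represented by
\begin{equation}\label{eq:symbol}
\frac{\tanh\theta}{\sinh2n\theta}.
\end{equation}
This function is nonnegative. For $\theta\le1$ it is at least $\frac3{8n}e^{-2n\theta}$, since $\tanh\theta\ge3\theta/4$ there and $\sinh t\le te^t$.

Let $\Pi=\one_{[0,s]}(\sqrt{L_H})$, and let $f\in\ell^2(H)$ lie in its range. Each sheet contains the strip $[0,3]\times[-\frac14,\frac14]$, so $\sD_1(f)\ge\|f\|^2/6$. The function that equals $f(h)$ on $Z_h$ and is linear along the tubes shows that
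\[
\sN_1(f)\le\frac2M(L_Hf,f)\le\frac{12s^2}M\,\sD_1(f).
\]
By Markov's inequality, at least half of the spectral measure of $f$ for $B$ lies on the set where $\tanh\theta\le5s/\sqrt M$. As $5s/\sqrt M\le1/2$, on this set we have $\theta\le6s/\sqrt M\le1$. The total mass of the spectral measure is $\sD_1(f)$, so \eqref{eq:symbol} gives
\[
(\sD_n-\sD_{2n})(f)\ge\frac12\cdot\frac{\|f\|^2}6\cdot\frac3{8n}\,e^{-12ns/\sqrt M}
=\frac{e^{-12ns/\sqrt M}}{32n}\,\|f\|^2 .
\]
On $\ell^2(H)$, the form $\sD_n-\sD_{2n}$ is given by a bounded nonnegative equivariant operator $Q$. Its value at $\delta_e$ is $\Tr_HQ\ge\Tr_H(\Pi Q\Pi)$. Since $\Tr_H\Pi=F_H(s)$, the result follows.
\end{proof}

\subsection{The lower bound}

\begin{Theorem}\label{thm:lower}
Let $H$ be finitely generated, let $G=H\times\ZZ$, and let $S$, $N$ and $N_n$ be as in \S\ref{sec:construction}. There are $c,C>0$ such that, for all sufficiently large powers $n$ of $2$,
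\[
\|\eta_{N_n}-\eta_N\|_{C^0}\ge c\,q_G\bigl(C\,R(N,N_n)\bigr).
\]
If $H$ is residually finite, the same inequality holds for a descending sequence of finite index normal subgroups of $\Gamma$ with intersection $N$.
\end{Theorem}

\begin{proof}
Put $m_n=\sup_{0\le s\le2\sqrt p}e^{-12ns/\sqrt M}F_H(s)$. Taking $s=2\sqrt p$ and recalling that $M=10^4p$, we see that $m_n\ge e^{-n/4}$. So the term $C_12^{-n}$ in Proposition~\ref{prop:reduction} is negligible compared with $m_n/n$. For large $n$, Propositions~\ref{prop:reduction} and~\ref{prop:doubling} therefore give
\[
\rho_{X_n}(0)-\rho_X(0)\ge c\,m_n/n .
\]
We have $F_H(s)\le m_ne^{ns}$ for all $s\ge0$, so $q_H(2n)\le2m_n$ by \eqref{eq:laplace}.

For the product generating set of $G$, the Laplacian is $L_H\otimes1+1\otimes L_\ZZ$. Also $2\sqrt{\lambda+\lambda'}\ge\sqrt\lambda+\sqrt{\lambda'}$, and
\[
q_\ZZ(t)=\frac1\pi\int_0^\pi e^{-2t\sin(\theta/2)}\,d\theta\le C/t .
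\]
Hence $q_G(4n)\le q_H(2n)\,q_\ZZ(2n)\le Cm_n/n$. The first assertion follows from \eqref{eq:Rn}, since $q_G$ is nonincreasing and a change of generators only rescales time.

Now let $H$ be residually finite. For $n$ running through the powers of $2$, choose descending finite index normal subgroups $H_n\trianglelefteq H$ with trivial intersection. Let $N_n'\subseteq\Gamma$ be the preimage of $H_n\times n\ZZ$. Then $\bigcap_nN_n'=N$. By choosing $H_n$ deep enough we can make $R(N_n,N_n')$ as large as we like (it is infinite if $N_n'=N_n$). We can thus arrange that $R(N,N_n')=R(N,N_n)$. By Theorem~\ref{thm:upper}(c), we can also arrange that $\|\eta_{N_n'}-\eta_{N_n}\|_{C^0}$ is at most half of the lower bound just proved.
\end{proof}

\begin{Proposition}\label{prop:sharp}
Each of the rates {\rm(i)--(iv)} of Theorem~A, with $d$ a positive integer, is attained up to the constants by a tower of finite Galois covers of a compact surface.
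\end{Proposition}

\begin{proof}
For (i) and (ii), take any compact $S$ with $2g\ge d$ and any surjection $\Gamma\to\ZZ^d$, with kernel $N$. Let $N_n$ be the preimage of $n\ZZ^d$, where $n$ runs through the powers of $2$. Then $R(N,N_n)$ is comparable to $n$, and $\int_S(\eta_{N_n}-\eta_N)=n^{-d}$ by \eqref{eq:GB}. The case $d=1$ gives (i).

For (iv), apply Theorem~\ref{thm:lower} to a free group $H$ of rank $2$, and use the trivial bound $q_G(t)\ge e^{-Ct}$.

For (iii), apply Theorem~\ref{thm:lower} to the lamplighter group $H=(\ZZ/2\ZZ)\wr\ZZ$, which is residually finite and has exponential growth. It remains to show that $q_G(t)\ge e^{-C\sqrt t}$ for $t\ge1$. Write an element of $G$ as $(\omega,j,l)$, where $\omega$ is the configuration of lamps, $j$ is the position of the lamplighter, and $l\in\ZZ$. For an integer $r\ge1$ put
\[
f(\omega,j,l)=(r-|j|)_+\,(r-|l|)_+\,\one\{\operatorname{supp}\omega\subseteq[-r,r]\}.
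\]
For the standard generators, $(Lf,f)\le Cr^{-2}\|f\|^2$, and the support of $f$ has at most $e^{Cr}$ elements. The operator $e^{-t\sqrt L}$ is nonnegative and equivariant, so its matrix entries are at most $q_G(t)$ in absolute value. By Jensen's inequality and the Cauchy--Schwarz inequality,
\[
e^{-Ct/r}\|f\|^2\le(e^{-t\sqrt L}f,f)\le q_G(t)\,\|f\|_{\ell^1}^2\le q_G(t)\,e^{Cr}\|f\|^2 .
\]
Take $r=\lceil\sqrt t\,\rceil$.
\end{proof}

\begin{Remark}
If $H$ is amenable, then so is $G=H\times\ZZ$, and $F_G(s)>0$ for all $s>0$. By \eqref{eq:laplace}, $q_G$ then decays more slowly than any exponential. So the towers of Theorem~\ref{thm:lower} converge exponentially fast if and only if $H$ is nonamenable.
\end{Remark}

\end{document}
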